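\documentclass[a4paper, 11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\TRI}{\mathrm{TRI}}
\newcommand{\LS}{\mathrm{LS}_{+}}

\title{On Critical Edges and the $\LS$-Perfect Graph Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Lov\'asz and Schrijver introduced a semidefinite relaxation $\LS$ of the stable set polytope. The only facets of a graph on which it is exact are conjectured to come from joins of antiwebs [Bianchi, Escalante, Nasini, and Tun\c{c}el, Math.\ Program.\ 2017]. The conjecture has been verified on classes whose facets are completely known, such as claw-free graphs. We prove it, in arbitrary graphs, for every rank facet whose critical edges form a connected graph other than a tree. This covers all connected $\alpha$-critical graphs, and it remains true after all triangle inequalities are added to the relaxation. We also show that no lifting of such a facet yields a minimal counterexample. The conjecture in full remains open.
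\end{abstract}

\section{Introduction}\label{sec:intro}

The stable set polytope $\STAB(G)$ of a graph $G=(V,E)$ is the convex hull of the characteristic vectors of its stable sets. Gr\"otschel, Lov\'asz, and Schrijver~\cite{GLS86} proved that it equals the theta body precisely when $G$ is perfect. A few years later, Lov\'asz and Schrijver~\cite{LS91} defined a tighter semidefinite relaxation $\LS(G)$, and a graph is called \emph{$\LS$-perfect} if $\LS(G)=\STAB(G)$. All perfect graphs and all t-perfect graphs are $\LS$-perfect. So are the \emph{near-bipartite} graphs, in which the non-neighbors of every vertex induce a bipartite graph. A maximum-weight stable set of an $\LS$-perfect graph can be found in polynomial time, but a characterization of these graphs has been missing for more than thirty years.

There is a candidate. An \emph{antiweb} has vertex set $\mathbb{Z}_n$, with two vertices adjacent if their circular distance is at least $\alpha$; here $\alpha=1$ or $n>2\alpha$, and $\alpha$ is its stability number. Complete graphs, odd holes, and odd antiholes are antiwebs. We write $x(U)$ for $\sum_{v\in U}x_v$. If disjoint vertex sets $A_1,\dots,A_r$ induce antiwebs and all edges between different sets are present, then
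\[
  \sum_{i=1}^{r}\frac{x(A_i)}{\alpha(G[A_i])}\le 1
\]
is a \emph{joined antiweb inequality}. These inequalities are valid for $\LS(G)$. A graph is \emph{joined a-perfect} if they, together with nonnegativity, describe its stable set polytope. The $\LS$-Perfect Graph Conjecture of Bianchi, Escalante, Nasini, and Tun\c{c}el~\cite{BENT17}, in the formulation of~\cite{BENW16,ENW15}, asserts that every $\LS$-perfect graph is joined a-perfect.

The conjecture holds for near-perfect graphs and, more generally, for graphs that need only one inequality, of full support, beyond cliques and nonnegativity~\cite{BENT17}. It also holds for webs~\cite{EN14}, line graphs~\cite{ENW15}, and claw-free graphs~\cite{BENW16}. These proofs use the structure or the facets of the class to locate a known $\LS$-imperfect induced subgraph, usually one built from the two six-vertex examples in~\cite{EMN06,LT03}.

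We place no restriction on the induced subgraphs, and consider instead the classical general source of facets. An edge $e$ is \emph{critical} if $\alpha(G-e)>\alpha(G)$. The \emph{critical graph} of $G$ consists of all the vertices and the critical edges of $G$. Chv\'atal~\cite{Chvatal75} proved that if the critical graph is connected, then the \emph{rank inequality} $x(V)\le\alpha(G)$ defines a facet. We work with a relaxation $\TRI(G)$ that imposes the triangle inequalities on all triples of vertices (see Section~\ref{sec:certificates}), so that
\begin{equation}\label{eq:sandwich}
  \STAB(G)\subseteq\TRI(G)\subseteq\LS(G).
\end{equation}

\begin{theorem}\label{thm:main}
  Let $G$ be a graph whose critical graph is connected and is not a tree. Then the following are equivalent.
  \begin{enumerate}[i)]
  \item The rank inequality of $G$ is valid for $\TRI(G)$.
  \item $G$ is $\LS$-perfect.
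  \item $G$ is near-bipartite.
  \item $G$ is an antiweb.
  \end{enumerate}
\end{theorem}

Since $\LS$-perfection passes to induced subgraphs, every facet of this kind in an $\LS$-perfect graph is an antiweb inequality, as the conjecture predicts.

The hypothesis holds for every connected $\alpha$-critical graph on at least three vertices, i.e., one whose edges are all critical, because such a graph has no vertex of degree one~\cite[Chapter~12]{LP86}. It also holds for the webs $C_{\alpha\omega+1}^{\omega-1}$ with $\alpha,\omega\ge2$, where the edges between consecutive vertices are critical. A third family is the complements of connected triangle-free graphs that are not bipartite, where any two vertices with a common non-neighbor span a critical edge. The closest result of this type that we know is due to Laurent and Vargas~\cite{LV23} and concerns a weaker relaxation: Schrijver's bound $\vartheta'$ is exact on an $\alpha$-critical graph if and only if the graph can be covered by $\alpha$ cliques.

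The difficult implication is from i) to iii). A semidefinite certificate for a facet can use only one square, that of the slack of the facet. Along a spanning tree of critical edges, we build a linear functional that vanishes on the slack and on its square, and is nonnegative on every constraint the certificate may use. This eliminates most of these constraints. The remaining ones have total weight $n(\alpha-1)$, and each critical edge takes $\alpha-1$ of it. We thus obtain two bounds, which also apply when the critical graph is a tree.

\begin{theorem}\label{thm:count}
  Let $G$ be an $n$-vertex graph with stability number $\alpha\ge2$ and a connected critical graph. If its rank inequality is valid for $\TRI(G)$, then $G$ has at most $n$ critical edges and at least $n(n-2\alpha+1)/2$ edges.
\end{theorem}

In particular, complete graphs and odd cycles are the only connected $\alpha$-critical graphs whose stability number is computed by $\LS$ or by $\TRI$. When the critical graph has a cycle, the first bound is tight. We then vary the spanning tree to show that this cycle is Hamiltonian and that $G$ is near-bipartite.

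Many further facets arise by lifting, sequential or simultaneous. Our last result shows that lifting the facets above cannot produce the offending facet of a minimal counterexample to the conjecture. A \emph{root} of an inequality is a stable set that satisfies it with equality.

\begin{theorem}\label{thm:lifting}
  Let $U\subseteq V$ be such that $G[U]$ has stability number $\alpha\ge2$ and its critical graph is connected and is not a tree. Suppose that
  \begin{equation}\label{eq:lifted}
    x(U)+\sum_{v\in V\setminus U}a_vx_v\le\alpha,\qquad\text{with all } a_v>0,
  \end{equation}
  defines a facet of $\STAB(G)$ and is valid for $\TRI(G)$.
  \begin{enumerate}[i)]
  \item $G[U]$ is an antiweb, and each root of~\eqref{eq:lifted} is contained in $U$ or disjoint from $U$.
  \item If all proper induced subgraphs of $G$ are joined a-perfect, then~\eqref{eq:lifted} is a positive multiple of a joined antiweb inequality.
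  \end{enumerate}
\end{theorem}

We do not settle the whole conjecture. Within Chv\'atal's criterion, one case is left: we do not know whether Theorem~\ref{thm:main} holds when the critical graph is a tree. Facets with a disconnected critical graph are covered here only through Theorem~\ref{thm:lifting}.

\section{Certificates for facets}\label{sec:certificates}

Graphs are finite and simple, and $n=|V|$. We write $S+v$ for $S\cup\{v\}$. The symbol $[P]$ is $1$ if the statement $P$ holds, and $0$ otherwise.

We compute with polynomials of degree at most two in the variables $x_v$, $v\in V$, subject to $x_v^2=x_v$ for all vertices and $x_ux_v=0$ for all edges $uv$. They form a real vector space with a basis consisting of $1$, the variables, and the monomials $x_ux_v$ for distinct nonadjacent $u$ and $v$. Coefficients always refer to this basis, and a \emph{functional} is a linear map from this space to $\mathbb{R}$. For a stable set $S$, we denote by $p(S)$ the value of $p$ at the characteristic vector of $S$.

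The \emph{local constraints} are the following polynomials, where the vertices appearing in each are distinct:
\begin{gather*}
  x_ux_v,\qquad x_u(1-x_v),\qquad (1-x_u)(1-x_v),\\
  t_{v,jk}=x_v-x_vx_j-x_vx_k+x_jx_k,\\
  q_{ijk}=1-x_i-x_j-x_k+x_ix_j+x_ix_k+x_jx_k.
\end{gather*}
They are nonnegative on stable sets. In particular, $t_{v,jk}(S)$ is $1$ if $S\cap\{v,j,k\}$ is $\{v\}$ or $\{j,k\}$, and is $0$ otherwise. The last two families are the triangle inequalities of Padberg~\cite{Padberg89}; Gruber and Rendl~\cite{GR03} studied them in combination with the theta function.

The set $\TRI(G)$ consists of the vectors $(L(x_v))_{v\in V}$, where $L$ is a functional such that $L(1)=1$, $L(g^2)\ge0$ for every affine $g$, and $L(p)\ge0$ for every local constraint $p$. The set $\LS(G)$ has the same definition, except that $p$ ranges over the products of $x_v$ or $1-x_v$ with $x_j$, $1-x_j$, or $1-x_j-x_k$ for an edge $jk$. Each of these products is a square or a local constraint, which gives~\eqref{eq:sandwich}.

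Once a facet is fixed, we call a polynomial \emph{tight} if it vanishes on all its roots. The following is a counterpart of the fact that the nontrivial facets of the theta body are clique inequalities~\cite{GLS86}.

\begin{proposition}\label{prop:certificate}
  Let $a^{\mathsf T}x\le b$ with $b>0$ define a facet of $\STAB(G)$, and let $s=b-a^{\mathsf T}x$. If the inequality is valid for $\TRI(G)$, then
  \begin{equation}\label{eq:certificate}
    s-cs^2=\sum_p\gamma_p\,p
  \end{equation}
  for some $c\ge0$ and $\gamma_p\ge0$, where $p$ ranges over the tight local constraints.
\end{proposition}
\begin{proof}
  We first show that no functional $L$ satisfies $L(s)<0<L(s^2)$ and is nonnegative on all tight local constraints. Suppose that $L$ does. Let $L_0(p)$ be the average of $p$ over the roots, and let $L_\varepsilon=L_0+\varepsilon L$. Since $L_0$ is positive on every local constraint that is not tight, $L_\varepsilon$ is nonnegative on all local constraints for small $\varepsilon>0$.

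  The affine polynomials have the basis $s,(x_v)_{v\in V}$. Because we have a facet, the only tight ones are the multiples of $s$. In this basis, the matrix of the form $g\mapsto L_0(g^2)$ therefore has a zero first row and column, and the remaining block is positive definite. For $L_\varepsilon$, this block stays positive definite, and its Schur complement is $\varepsilon L(s^2)-O(\varepsilon^2)>0$. Hence $L_\varepsilon/L_\varepsilon(1)$ gives a point of $\TRI(G)$. This point violates the inequality, since $L_\varepsilon(s)=\varepsilon L(s)<0$, a contradiction.

  By Motzkin's transposition theorem, there are $\beta,c\ge0$, not both zero, such that $\beta s-cs^2$ is a nonnegative combination of tight local constraints. Evaluating at the empty set gives $\beta b\ge cb^2$. Thus $\beta>0$, and we may scale it to one.
\end{proof}

We use the following published results.

\begin{proposition}\label{prop:known}
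  Let $G$ be a graph.
  \begin{enumerate}[i)]
  \item \textup{(Chv\'atal~\cite{Chvatal75})} If the critical graph of $G$ is connected, then the rank inequality defines a facet of $\STAB(G)$.
  \item \textup{(Hajnal~\cite{Hajnal65}; see also \cite[Chapter~12]{LP86})} If $G$ is $\alpha$-critical and has no isolated vertex, then every degree is at most $n-2\alpha(G)+1$.
  \item \textup{(Shepherd~\cite{Shepherd95})} If $G$ is near-bipartite, then it is joined a-perfect.
  \item \textup{(Lov\'asz and Schrijver~\cite{LS91}; see also~\cite{BENT17})} If $G$ is near-bipartite, then it is $\LS$-perfect.
  \end{enumerate}
\end{proposition}

A standard consequence lets us set odd cycles aside.

\begin{proposition}\label{prop:defect}
  If $G$ has stability number $\alpha\ge2$ and a connected critical graph, then $G$ is an odd cycle or $n\ge2\alpha+2$.
\end{proposition}
\begin{proof}
  Let $G_0$ be a spanning subgraph of $G$ that is edge-minimal subject to $\alpha(G_0)=\alpha$. It is $\alpha$-critical and contains all critical edges of $G$, so it is connected. As $n\ge3$, it has a vertex of degree at least two, and $n\ge2\alpha+1$ by Proposition~\ref{prop:known}(ii).

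  Suppose that $n=2\alpha+1$. Then $G_0$ has maximum degree two. It is a cycle, because a path on $2\alpha+1$ vertices has stability number $\alpha+1$. If this cycle has a chord in $G$, then $V$ can be partitioned into a shorter odd cycle and a nonempty matching. The rank inequality is then the sum of their rank inequalities, contrary to Proposition~\ref{prop:known}(i). Hence $G=G_0$.
\end{proof}

\section{Graphs with a connected critical graph}\label{sec:critical}

In this section, the critical graph of $G$ is connected and is denoted by $\Sigma$. We put $\alpha=\alpha(G)$ and $s=\alpha-x(V)$, so the roots are the maximum stable sets. For each critical edge $e=jk$, a stable set of size $\alpha+1$ in $G-e$ contains both $j$ and $k$. We may therefore fix a set $W_e$ of $\alpha-1$ vertices, the \emph{witness} of $e$, such that $W_e+j$ and $W_e+k$ are both roots. It contains neither $j$ nor $k$, and no neighbor of either.

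\begin{lemma}\label{lem:main}
  Suppose that $\alpha\ge2$, that $n\ge2\alpha+2$, and that the rank inequality is valid for $\TRI(G)$.
  \begin{enumerate}[i)]
  \item $G$ has at most $n$ critical edges and at most $n(\alpha-1)$ pairs of nonadjacent vertices.
  \item If $\Sigma$ contains a cycle, then $G$ is near-bipartite.
  \end{enumerate}
\end{lemma}

We first derive the two theorems from this lemma.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:count}]
  An odd cycle meets both bounds of Theorem~\ref{thm:count}. For other graphs, the bounds follow from Proposition~\ref{prop:defect} and Lemma~\ref{lem:main}(i), since $\binom n2-n(\alpha-1)=n(n-2\alpha+1)/2$.

  In Theorem~\ref{thm:main}, iii) implies ii) by Proposition~\ref{prop:known}(iv), and ii) implies i) by~\eqref{eq:sandwich}. Complete graphs and odd cycles are near-bipartite, so i) implies iii) by Proposition~\ref{prop:defect} and Lemma~\ref{lem:main}(ii). The non-neighbors of a vertex in an antiweb form two stable intervals, so iv) implies iii).

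  Finally, assume iii). By Proposition~\ref{prop:known}(i, iii), the rank inequality is a multiple of a joined antiweb inequality, whose parts partition $V$. If $\alpha=1$, then $G$ is complete. Otherwise witnesses are nonempty, so the ends of a critical edge have a common non-neighbor and lie in the same part. Since $\Sigma$ is connected, there is only one part, and iv) holds.
\end{proof}

From now on we assume the hypotheses of Lemma~\ref{lem:main}. Let $T$ be a spanning tree of $\Sigma$. We associate a functional $\mu_u$ with each vertex $u$. By Proposition~\ref{prop:known}(i), the characteristic vectors of the roots span $\mathbb{R}^V$. Thus, for an arbitrary vertex $r$, there is a real linear combination $\mu_r$ of evaluations at roots with $\mu_r(x_v)=[v=r]$ for all $v$. The other functionals are determined by requiring
\begin{equation}\label{eq:step}
  \mu_u(p)-\mu_{u'}(p)=p(W_e+u)-p(W_e+u')\qquad\text{for every edge } e=uu' \text{ of } T.
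\end{equation}
Each $\mu_u$ vanishes on all tight polynomials. By induction along $T$, and because $\mu_u(s)=0$,
\begin{equation}\label{eq:marginals}
  \mu_u(x_v)=[u=v]\qquad\text{and}\qquad\mu_u(1)=1/\alpha.
\end{equation}
We now define a functional $L_T$ by
\[
  L_T(1)=\frac{2n}{\alpha},\qquad L_T(x_v)=2,\qquad L_T(x_ux_v)=\mu_u(x_ux_v)+\mu_v(x_ux_v).
\]
The last formula remains correct when $u=v$ and when $uv$ is an edge.

\begin{proposition}\label{prop:vanish}
  $L_T(s)=L_T(s^2)=0$.
\end{proposition}
\begin{proof}
  The first equality follows from $L_T(x(V))=2n$. Since $x_us$ is tight, $\mu_u(x_u\,x(V))=\alpha$ for every $u$. Hence
  \[
    L_T\bigl(x(V)^2\bigr)=2\sum_{u\in V}\mu_u\bigl(x_u\,x(V)\bigr)=2\alpha n,
  \]
  and $L_T(s^2)=2\alpha n-4\alpha n+2\alpha n=0$.
\end{proof}

The \emph{median} of three vertices is the unique vertex that lies on all three paths of $T$ between them. For distinct vertices $m$ and $i$, let $W(m,i)$ be the witness of the first edge on the path of $T$ from $m$ to $i$.

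\begin{proposition}\label{prop:sign}
  Let $p$ be a tight local constraint.
  \begin{enumerate}[i)]
  \item $L_T(p)\ge0$, and equality is possible only if $p$ has the form $x_ux_v$ or $t_{v,jk}$.
  \item Let $p=t_{v,jk}$, where $jk$ is an edge of $G$ but not of $T$. If $L_T(p)=0$, then $v$ lies on the path of $T$ between $j$ and $k$, and moreover $k\in W(v,j)$ and $j\in W(v,k)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  We use~\eqref{eq:marginals} and $\mu_u(p)=0$ throughout. If $p=x_ux_v$, then $L_T(p)=0$. If $p=x_u(1-x_v)$, then $x_ux_v$ agrees with $x_u$ on the roots, so $L_T(x_ux_v)=1$ and $L_T(p)=1$. If $p=(1-x_u)(1-x_v)$, then $x_ux_v$ agrees with $x_u+x_v-1$ on the roots, and
  \[
    L_T(p)=\frac{2n}{\alpha}-4+2\Bigl(1-\frac1\alpha\Bigr)=\frac{2(n-\alpha-1)}{\alpha}>0.
  \]

  Now let $p$ be a constraint on a set $X$ of three vertices, with median $m$. For $i\in X$, let $y_i$ be the product of the variables of the other two vertices of $X$, and put
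  \[
    D_i=\mu_i(y_i),\qquad M_i=\mu_m(y_i),\qquad \varepsilon_i=M_i-D_i.
  \]
  We obtain $\varepsilon_i$ by summing~\eqref{eq:step} along the path from $m$ to $i$. An edge with no end in $X\setminus\{i\}$ contributes zero. Thus $\varepsilon_i=0$ if $m\notin X$ or $m=i$. Otherwise $X=\{m,i,\ell\}$ for some $\ell$. The path avoids $\ell$, so only its first edge contributes, and
  \begin{equation}\label{eq:epsilon}
    \varepsilon_i=[\ell\in W(m,i)].
  \end{equation}
  In all cases, $\varepsilon_i\in\{0,1\}$.

  Case 1, $p=q_{ijk}$. From $\mu_i(p)=0$ we get $\mu_i(x_ix_j+x_ix_k)=1-1/\alpha-D_i$, and likewise for $j$ and $k$. From $\mu_m(p)=0$ we get $M_i+M_j+M_k=[m\in X]-1/\alpha$. Hence $D_i+D_j+D_k\le1-1/\alpha$, and
  \[
    L_T(p)=\frac{2n}{\alpha}-6+3\Bigl(1-\frac1\alpha\Bigr)-(D_i+D_j+D_k)\ge\frac{2(n-2\alpha-1)}{\alpha}>0.
  \]

  Case 2, $p=t_{v,jk}$. By definition,
  \[
    L_T(p)=2-\mu_v(x_vx_j+x_vx_k)-\mu_j(x_vx_j-x_jx_k)-\mu_k(x_vx_k-x_jx_k).
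  \]
  Since $\mu_v$, $\mu_j$, and $\mu_k$ vanish on $p$, the three subtracted terms equal $1+D_v$, $-D_j$, and $-D_k$. Also, $\mu_m(p)=0$ gives $M_j+M_k-M_v=[m=v]$. Therefore
  \[
    L_T(p)=1-D_v+D_j+D_k=1+[m=v]+\varepsilon_v-\varepsilon_j-\varepsilon_k.
  \]
  \begin{itemize}
  \item If $m\notin X$, then $L_T(p)=1$.
  \item If $m=v$, then $L_T(p)=2-\varepsilon_j-\varepsilon_k\ge0$. By~\eqref{eq:epsilon}, equality means that $k\in W(v,j)$ and $j\in W(v,k)$.
  \item If $m=j$, then $L_T(p)=1+\varepsilon_v-\varepsilon_k\ge0$, and equality requires $v\in W(j,k)$. The case $m=k$ is symmetric.
  \end{itemize}
  This proves i). For ii), it remains to rule out equality in the third item. Let $jj'$ be the first edge on the path from $j$ to $k$. Since $jk$ is not in $T$, we have $j'\ne k$. Since $k$ is adjacent to $j$, it is not in $W(j,k)$. If $v\in W(j,k)$, then the root $W(j,k)+j'$ contains $v$ but neither $j$ nor $k$, contradicting the tightness of $p$.
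\end{proof}

We can now read off the structure of a certificate.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
  Fix an identity~\eqref{eq:certificate}, and call $p$ \emph{used} if $\gamma_p>0$. For any spanning tree $T$ of $\Sigma$, the functional $L_T$ vanishes on the left-hand side by Proposition~\ref{prop:vanish}. By Proposition~\ref{prop:sign}(i),
  \begin{equation}\label{eq:used}
    L_T(p)=0\quad\text{for every used $p$ and every spanning tree $T$ of $\Sigma$},
  \end{equation}
  and each used constraint has the form $x_ux_v$ or $t_{v,jk}$. These vanish on the empty set, so $c=1/\alpha$. Multiplying~\eqref{eq:certificate} by $\alpha$ and renaming the coefficients, we obtain
  \begin{equation}\label{eq:identity}
    x(V)\bigl(\alpha-x(V)\bigr)=\sum_{v,\{j,k\}}\lambda_{v,jk}\,t_{v,jk}+\sum_{\{u,v\}}z_{uv}\,x_ux_v,
  \end{equation}
  where all coefficients are nonnegative, and only tight constraints have positive ones.

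  i) On the left of~\eqref{eq:identity}, each variable has coefficient $\alpha-1$, and each nonadjacent pair has coefficient $-2$. Comparing the linear coefficients gives
  \begin{equation}\label{eq:supply}
    \sum_{\{j,k\}}\lambda_{v,jk}=\alpha-1\qquad\text{for every } v\in V.
  \end{equation}
  The quadratic coefficients of each $t_{v,jk}$ sum to at least $-2$. Hence there are at most $n(\alpha-1)$ nonadjacent pairs.

  Let $e=ab$ be a critical edge, and evaluate~\eqref{eq:identity} at $W_e$. The left-hand side is $\alpha-1$. A tight monomial $x_ux_v$ vanishes, since $W_e$ is contained in a root. Suppose that a tight $t_{v,jk}$ takes the value one at $W_e$. It vanishes at $W_e+a$ and at $W_e+b$, so both $a$ and $b$ belong to $\{v,j,k\}$. Neither is in $W_e$, which forces $v\in W_e$ and $\{j,k\}=\{a,b\}$. Thus
  \begin{equation}\label{eq:demand}
    \sum_{v\in W_e}\lambda_{v,e}=\alpha-1\qquad\text{for every critical edge } e.
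  \end{equation}
  By~\eqref{eq:supply}, the coefficients $\lambda$ sum to $n(\alpha-1)$. There are therefore at most $n$ critical edges.

  ii) The graph $\Sigma$ is connected and has a cycle, so it has exactly $n$ edges and a unique cycle $C$. The sums~\eqref{eq:demand} then account for all the positive coefficients $\lambda$. That is,
  \begin{equation}\label{eq:support}
    \text{if $\lambda_{v,jk}>0$, then $jk$ is a critical edge and $v\in W_{jk}$.}
  \end{equation}
  For an edge $e$ of $C$, we apply~\eqref{eq:used} and Proposition~\ref{prop:sign}(ii) to the tree $T=\Sigma-e$. Its path between the ends of $e$ is $C-e$. We conclude the following.
  \begin{enumerate}
  \item[($\star$)] If $e$ is an edge of $C$ and $\lambda_{v,e}>0$, then $v$ lies on $C$, and each end of $e$ belongs to the witness of one of the two edges of $C$ at $v$.
  \end{enumerate}
  By ($\star$) and~\eqref{eq:demand}, the coefficients $\lambda_{v,e}$ with both $v$ and $e$ on $C$ sum to $|V(C)|(\alpha-1)$. By~\eqref{eq:supply}, this is all the weight available at the vertices of $C$. So if $v$ lies on $C$ and $\lambda_{v,e}>0$, then $e$ is an edge of $C$.

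  We next show that $C$ is Hamiltonian. Let $S$ be a root, let $S'=S\cap V(C)$, and consider a used constraint $t_{v,jk}$. If $v$ lies on $C$, then so do $j$ and $k$, and $t_{v,jk}(S')=t_{v,jk}(S)=0$. Otherwise $v\notin S'$, and $t_{v,jk}(S')=0$ because $jk$ is an edge. The used monomials vanish at $S'$ as well. Hence~\eqref{eq:identity} gives $|S'|\in\{0,\alpha\}$.

  If $V(C)\ne V$, there is a critical edge $e=ab$ with $a$ on $C$ and $b$ outside $C$. The root $W_e+a$ meets $V(C)$, so it is contained in $V(C)$. But then the root $W_e+b$ has exactly $\alpha-1\ge1$ vertices on $C$, a contradiction. Thus $\Sigma=C$.

  Finally, let $v$ be any vertex, and let $f$ and $f'$ be its two critical edges. For a non-neighbor $u$ of $v$, the coefficient of $x_ux_v$ in~\eqref{eq:identity} is negative. By~\eqref{eq:support}, there is a critical edge $e$ such that either $v\in e$ and $\lambda_{u,e}>0$, or $u\in e$ and $\lambda_{v,e}>0$. We get $u\in W_f\cup W_{f'}$, by~\eqref{eq:support} in the first case and by ($\star$) in the second. The non-neighbors of $v$ are thus covered by two stable sets, and $G$ is near-bipartite.
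\end{proof}

Theorem~\ref{thm:main} does not extend to constraints on four vertices. Let $G$ be the complement of a five-cycle with a pendant edge. It satisfies the hypothesis of the theorem and is not an antiweb. The non-neighbors of each vertex $v$ form a clique $K_v$ of size at most three, and
\[
  2s=s^2+\sum_{v\in V}x_v\bigl(1-x(K_v)\bigr).
\]
Each summand involves at most four variables and is nonnegative on stable sets. Adding these constraints therefore makes the rank inequality valid.

\section{Lifting}\label{sec:lifting}

In an antiweb with stability number $\alpha$, an \emph{interval} is a set of $\alpha$ consecutive vertices. Every interval is a maximum stable set. Intervals are varied enough that a certificate for a lifted inequality must contain one for the antiweb itself.

\begin{proposition}\label{prop:intervals}
  Let $y$ and $z$ be distinct vertices of an antiweb. Some interval contains $y$ but not $z$. If $\alpha\ge2$, then every stable subset of $\{y,z\}$ is the intersection of $\{y,z\}$ with an interval.
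\end{proposition}
\begin{proof}
  The interval that starts at $y$ and the interval that ends at $y$ share only $y$, so one of them avoids $z$. If $y$ and $z$ are nonadjacent, their circular distance is less than $\alpha$, and some interval contains both. If $\alpha\ge2$, there are at least $2\alpha-1$ other vertices. One of the two arcs strictly between $y$ and $z$ then contains an interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
  For a polynomial $p$, let $p|_U$ be obtained by setting all variables outside $U$ to zero.

  i) If a functional $L$ defines a point of $\TRI(G[U])$, then $p\mapsto L(p|_U)$ defines a point of $\TRI(G)$. Hence the rank inequality of $G[U]$ is valid for $\TRI(G[U])$, and $G[U]$ is an antiweb by Theorem~\ref{thm:main}. Its intervals are roots of~\eqref{eq:lifted}.

  Take an identity~\eqref{eq:certificate} for~\eqref{eq:lifted}, and let $s_U=s|_U=\alpha-x(U)$. Evaluating at the empty set gives $c\alpha\le1$. Suppose that a tight local constraint $p$ involves a vertex outside $U$. Then $p|_U$ has at most two variables and vanishes on all intervals, so $p|_U=0$ by Proposition~\ref{prop:intervals}. Restricting~\eqref{eq:certificate} thus gives
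  \[
    s_U-cs_U^2=\sum_{p}\gamma_p\,p,
  \]
  where the sum is now over the tight local constraints all of whose vertices are in $U$. The right-hand side vanishes on every root $S$ of~\eqref{eq:lifted}. As $0\le s_U(S)\le\alpha$ and $c\alpha\le1$, either $s_U(S)=0$, or $s_U(S)=\alpha$ and $c=1/\alpha$. In the first case $S\subseteq U$, because all $a_v$ are positive. In the second case $S\cap U=\emptyset$.

  ii) We may assume that $U\ne V$. The roots span $\mathbb{R}^V$, so by i), those disjoint from $U$ span $\mathbb{R}^{V\setminus U}$. In particular, such roots exist and $c=1/\alpha$. Moreover, $\sum_{v\notin U}a_vx_v\le\alpha$ defines a facet of $\STAB(G-U)$. By assumption, it is a multiple of a joined antiweb inequality. Thus $V$ is partitioned into antiwebs, one of them $G[U]$, all of whose intervals are roots of~\eqref{eq:lifted}. By Proposition~\ref{prop:intervals}, for any distinct $y,z\in V$, some root contains $y$ but not $z$.

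  It remains to show that every $u\in U$ is adjacent to every $v\notin U$. Otherwise, the coefficient of $x_ux_v$ in $s-cs^2$ is $-2ca_v<0$. Some tight local constraint then has a negative coefficient at $x_ux_v$. Up to exchanging the roles of $u$ and $v$, it is $x_u(1-x_v)$, or $t_{u,vk}$ for some $k$. By i), no root contains both $u$ and $v$. So the former takes the value one on every root containing $u$, and the latter takes the value one on a root containing $u$ but not $k$. Neither is tight, a contradiction.
\end{proof}

\end{document}
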